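\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Or}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Springer fibers with nonsingular components]
{Springer fibers with nonsingular components\\ in the exceptional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

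\keywords{Springer fibers; exceptional Lie algebras; Slodowy slices; Mukai flops}

\begin{abstract}
Let $\B_e$ be the Springer fiber over a nilpotent element $e$ of a complex simple Lie algebra $\g$. For $\g=\mathfrak{sl}_n$, Fresse and Melnikov determined when every irreducible component of $\B_e$ is nonsingular. We solve this problem for $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. A singular component exists exactly when $e$ is a nonzero element of the closure of the orbit $A_1$, $F_4(a_3)$, $A_5$, $D_6$, $E_7$ respectively, with one exception: the orbit $\wt A_2$ of $F_4$ has only nonsingular components.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Springer fiber $\B_e$}\label{1.1}

Let $G$ be a simply connected simple group over $\C$, with Lie algebra $\g$ and Killing form $\kappa$. Let $\B$ be the variety of Borel subalgebras of $\g$. The Springer fiber over a nilpotent element $e$ is the reduced projective variety $\B_e=\{\fb\in\B: e\in\fb\}$. By \cite{Sp}, each of its irreducible components has dimension
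$$d(e)=\tfrac12(\dim\fz(e)-\operatorname{rank}\g),$$
where $\fz(e)$ is the centralizer of $e$.

We denote nilpotent orbits by Bala--Carter labels, or by partitions in classical types. The set $\Delta$ of simple roots is numbered as in Bourbaki, and $e_\alpha$ is a root vector. If $\fp=\fl\oplus\fn$ is a parabolic subalgebra and $\Or$ is a nilpotent orbit of $\fl$, the orbit \emph{induced} from $\Or$ is the dense orbit of the closed set $G\cdot(\ov\Or+\fn)$. Induction is transitive and preserves $d$. We use the standard tables of dimensions, weighted diagrams, closures and induced orbits \cite{Ca,CM,GE}.

\subsection{Statement of the main result}\label{1.2}

After the work of Vargas \cite{V}, Spaltenstein \cite{Sp} and Fung \cite{Fu}, Fresse and Melnikov \cite{FM} proved that in $\mathfrak{sl}_n$ all components of $\B_e$ are nonsingular exactly for the Jordan types $(a,1,\ldots,1)$, $(a,b)$, $(a,b,1)$ and $(2,2,2)$. For two-row and two-column orbits in other classical types, see \cite{ILW,PS}. In the exceptional types, earlier descriptions concern the two ends of the closure order. These are the subregular orbit \cite{St} and fibers of dimension two \cite{Lo} at one end, and the minimal and minimal special orbits \cite{DG,K} at the other.

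We extend the classification of \cite{FM} to all orbits of the exceptional Lie algebras. Define an orbit $\Or^\flat$ by the second column of the following table.
$$
\begin{array}{c|c|l}
\g&\Or^\flat&\text{nonzero orbits with only nonsingular components}\\ \hline
G_2&A_1&G_2,\ G_2(a_1),\ \wt A_1\rule{0pt}{12pt}\\
F_4&F_4(a_3)&F_4,\ F_4(a_1),\ F_4(a_2),\ B_3,\ C_3,\ \wt A_2\\
E_6&A_5&E_6,\ E_6(a_1),\ D_5,\ E_6(a_3),\ D_5(a_1),\ D_4\\
E_7&D_6&E_7,\ E_7(a_1),\ E_7(a_2),\ E_7(a_3),\ E_6,\ E_6(a_1)\\
E_8&E_7&E_8,\ E_8(a_1),\ E_8(a_2),\ E_8(a_3),\ E_8(a_4)
\end{array}
$$
In types $E_6,E_7,E_8$, the orbit $\Or^\flat$ is induced from the orbit $(3,2,2,1)$ of a Levi subalgebra of type $D_4$.

\begin{maintheorem}
Let $e$ be a nilpotent element of an exceptional simple Lie algebra $\g$. The following conditions are equivalent:
\begin{itemize}
\item[\rm (i)] every irreducible component of $\B_e$ is nonsingular;
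\item[\rm (ii)] $e=0$, or $e\notin\ov{\Or^\flat}$, or $\g$ is of type $F_4$ and $e$ is of type $\wt A_2$;
\item[\rm (iii)] $e=0$, or the orbit of $e$ appears in the last column of the table.
\end{itemize}
\end{maintheorem}

The equivalence of (ii) and (iii) is read from the closure diagrams. It follows that the least dimension of a singular component is $3$ in $G_2$ and $4$ in the other exceptional types, whereas it is $6$ in type $A$ \cite{FM}. The classification in types $B$, $C$, $D$ is not treated here.

\subsection{The components as Lagrangian subvarieties}\label{1.3}

We recall some standard facts (cf.\ \cite{CG,Sl}). For $J\subset\Delta$, let $P_J$ be the standard parabolic subgroup, with Lie algebra $\fl_J\oplus\fn_J$, and let $N_J$ be the number of positive roots of $\fl_J$. Put
$$T^*_J=G\times^{P_J}\fn_J\subset G/P_J\times\g.$$
This is the cotangent bundle of $G/P_J$. Its image in $\g$ is the closure of the Richardson orbit $\Or_J$, on which $d=N_J$.

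Fix an $\mathfrak{sl}_2$-triple $(e,h,e^-)$. Let $\g=\bigoplus\g_i$ be the grading defined by $h$, and let $S=e+\fz(e^-)$ be the Slodowy slice. Then $S\cap Ge=\{e\}$, and $e\in\ov{Gx}$ for every nilpotent $x\in S$. Let $M_J$ and $\Lambda_J$ be the preimages of $S$ and of $e$ in $T^*_J$. If $M_J$ is nonempty, it is a smooth variety of pure dimension $2(d(e)-N_J)$ with a symplectic form $\omega$, and $\Lambda_J$ is isotropic. The map $G\times M_J\to T^*_J$ is smooth. Hence intersecting a $G$-stable subscheme with $M_J$ preserves smoothness, reducedness and codimension.

For a component $X$ of $\B_e$, let $\tau(X)$ be the set of $\alpha\in\Delta$ such that $X$ is a union of fibers of $\B\to G/P_{\{\alpha\}}$. Equivalently, the $\alpha$-coordinate of $e$ in the nilradical of a general $\fb\in X$ vanishes. Thus $\tau(X)\neq\emptyset$ unless $e$ is regular. For $J=\tau(X)$, the variety $X$ is a flag bundle over a component $Y$ of $\Lambda_J$, which is Lagrangian in $M_J$. So $X$ is nonsingular if and only if $Y$ is.

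Finally, let $F$ be a smooth symplectic surface with a projective, generically finite map to $S$. The complete curves of $F$ are smooth rational $(-2)$-curves forming ADE configurations. Two of them meet in at most one reduced point, and no three of them meet pairwise. Also, any unramified map $\PP^1\to F$ is an embedding. Taking $F=M_J$, we get:

\begin{lemma}\label{small}
If $N_{\tau(X)}\geq d(e)-1$, then $X$ is nonsingular. This applies to all components when $d(e)\leq2$.
\end{lemma}

\subsection{Outline of the proof of the main theorem}\label{1.4}

As in \cite{FM}, singular components are obtained from a few small examples by an inductive criterion. Ours, in Section 2, rests on the fact that the tangent spaces of a nonsingular component are isotropic. A failure of isotropy passes from the Levi quotient of any parabolic subalgebra containing $e$ to $\g$. This accounts for all the singular cases except $F_4(a_3)$, which is treated directly.

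In Section 3 we prove nonsingularity for four orbits by means of their reductive centralizers.

The remaining cases reduce to the orbits $E_8(a_3)$ and $E_8(a_4)$, whose reductive centralizers are finite. They occupy Section 4. There we place $Y$ in a divisor of $M_J$ that is obtained from a $\PP^1$-bundle by Mukai flops. Following this divisor through the flops reduces the problem to a Lagrangian subvariety of smaller dimension. For flops between the varieties $T^*_J$ see \cite{Na}, and for exceptional divisors of symplectic contractions see \cite{W,AW}.

\section{Producing singular components}

\subsection{An inductive criterion}\label{2.1}

Regard $\B_e$ as a subvariety of $T^*\B$. Up to sign, the symplectic form restricts on the Zariski tangent space $T_\fb\B_e\subset\g/\fb$ to
$$\omega_\fb(\xi,\eta)=\kappa(e,[\xi,\eta]).$$
Call $e$ \emph{obstructed} if there are an irreducible locally closed subvariety $Z\subset\B_e$ and a point $\fb\in Z$ such that $\omega_\fb$ does not vanish on $T_\fb Z$.

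\begin{theorem}\label{criterion}
\begin{itemize}
\item[\rm (i)] If $e$ is obstructed, then $\B_e$ has a singular component.
\item[\rm (ii)] Let $\fp$ be a parabolic subalgebra containing $e$, whose Levi quotient $\fl$ has simple derived algebra. If the image $\bar e$ of $e$ in $\fl$ is obstructed, then so is $e$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $X$ be a component containing $Z$. Since $X$ is isotropic, the form vanishes on its tangent spaces at all nonsingular points. As $T_\fb Z\subset T_\fb X$, the point $\fb$ is singular in $X$.

(ii) The Borel subalgebras of $\fp$ containing $e$ form a copy of the Springer fiber of $\bar e$. For $\xi,\eta\in\fp$ one has $\kappa(e,[\xi,\eta])=\kappa(\bar e,[\bar\xi,\bar\eta])$, so the two forms agree up to a nonzero scalar.
\end{proof}

\subsection{The basic examples}\label{2.2}

\begin{proposition}\label{basic}
The minimal orbits of $G_2$, $B_3$, $D_4$ and the orbit $(3,2,2,1)$ of $D_4$ are obstructed.
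\end{proposition}

\begin{proof}
It suffices to find an irreducible closed cone $C$ spanning $\g_{-1}\neq0$ such that $[v,[v,e]]=0$ for all $v\in C$. Indeed, fix a Borel subalgebra $\fb\subset\g_{\geq0}$. For $v\in C$ we have $\exp(v)e=e+[v,e]\in\fb$. So $v\mapsto\exp(-v)\fb$ embeds $C$ in $\B_e$. The tangent space at the vertex is $\g_{-1}$, on which $\kappa(e,[\cdot,\cdot])$ is nondegenerate.

For the three minimal orbits, $\g_2=\C e$, and $\g_{-1}$ is an irreducible module over the Levi subgroup $G_0$ with Lie algebra $\g_0$. It contains a long root vector $v$, which satisfies $[v,[v,e]]=0$. Take $C=\ov{G_0v}$.

For $(3,2,2,1)$, let $\beta$ be the central simple root of $D_4$ and $\delta_1,\delta_2,\delta_3$ the others. Take $e=\sum_{i<j}e_{\beta+\delta_i+\delta_j}$. Then $\beta(h)=0$ and $\delta_i(h)=1$, which is the weighted diagram of $(3,2,2,1)$. The space $\g_{-1}$ is spanned by the vectors $e_{-\delta_i}$ and $e_{-\beta-\delta_i}$. For $v=\sum s_ie_{-\beta-\delta_i}$, in a Chevalley basis,
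$$[v,[v,e]]=2(\pm s_1s_2\pm s_1s_3\pm s_2s_3)\,e_{-\beta}.$$
This quadratic form is nondegenerate, so its zero set is an irreducible cone spanning $\bigoplus\C e_{-\beta-\delta_i}$. The group $SL_2$ attached to $\beta$ fixes $e$ and $h$. Let $C$ be the closure of the union of the translates of this cone under $SL_2$.
\end{proof}

In particular, (i) implies (ii) in the Main Theorem for $G_2$.

\subsection{Singular components in type $F_4$}\label{2.3}

\begin{proposition}\label{F4}
In type $F_4$, let $e\in\ov{\Or^\flat}$ be nonzero and not of type $\wt A_2$. Then $\B_e$ has a singular component.
\end{proposition}

\begin{proof}
Use the usual coordinates $\varepsilon_1,\ldots,\varepsilon_4$. The roots with nonnegative first coordinate define a parabolic subalgebra with Levi quotient of type $B_3$. Consider $e=e_{\varepsilon_2-\varepsilon_3}+\sum_{\gamma\in A}e_\gamma$ for the following sets $A$.
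$$
\begin{array}{c|l||c|l}
\text{orbit}&A&\text{orbit}&A\\ \hline
A_1&\emptyset&A_2+\wt A_1&\varepsilon_1-\varepsilon_2,\ \frac12(1,1,1,1)\rule{0pt}{12pt}\\[2pt]
\wt A_1&\varepsilon_1-\varepsilon_4&\wt A_2+A_1&\frac12(1,1,1,1),\ \frac12(1,-1,-1,-1)\\[2pt]
A_1+\wt A_1&\varepsilon_1&B_2&\frac12(1,-1,1,1)\\[2pt]
A_2&\varepsilon_1-\varepsilon_2&C_3(a_1)&\frac12(1,-1,1,1),\ \varepsilon_1-\varepsilon_4
\end{array}
$$
In six cases, $A\cup\{\varepsilon_2-\varepsilon_3\}$ is a base of a Levi subsystem of the indicated type. In the other two it is a base of $2A_1\subset C_2$ or of $C_2+A_1\subset C_3$. There $e$ has Jordan type $(2,2)$ or $(4,2)$, which gives $\wt A_1$ and $C_3(a_1)$. In each case $e$ projects to a minimal nilpotent element of $B_3$, so it is obstructed.

Only $F_4(a_3)$ remains. Here $d(e)=4$, $\g_0=\mathfrak{sl}_2\oplus\mathfrak{sl}_3\oplus\C$ and $\g_2=\C^2\otimes S^2\C^3$. The element $e$ is a general pencil of ternary quadratic forms, which we write as $e_t=\operatorname{diag}(1,t,1+t)$. The variety
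$$X_0=\{\fb\subset\g_{\geq0}\}\cong\PP^1\times Fl_3$$
is a component of $\B_e$, and a connected component of the fixed locus of $h$ in $\B$.

The points of $\{t\}\times Fl_3$ lie in one parabolic subalgebra $\fp_t$ with Levi factor $\mathfrak{sp}(V)\oplus\C$, where $\dim V=6$. They are the isotropic flags $V_1\subset V_2\subset V_3$ with $V_3$ equal to a fixed Lagrangian subspace $K$. The image of $e$ in $\mathfrak{sp}(V)=S^2V$ is $e_t\in S^2K$.

Suppose that $e_t$ has rank $3$ and that $V_1\subset K$ lies on the conic defined by $e_t^{-1}$. Then $e_t$ induces a map of rank one on $V_1^\perp/V_1$, and the Springer fiber of this map in $\mathfrak{sp}_4$ is an irreducible surface. As $t$ and $V_1$ vary, these surfaces sweep out a dense part of a four-dimensional component $X\neq X_0$. The intersection $X\cap X_0$ contains a prime divisor of $X_0$, which is a $\PP^1$-bundle over the surface
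$$t(1+t)v_1^2+(1+t)v_2^2+tv_3^2=0$$
in $\PP^1\times\PP^2$. This surface is singular at $t=0$, $v=(1,0,\sqrt{-1})$. So the fixed locus of $h$ in $X$ has a singular irreducible component, and $X$ is singular.
\end{proof}

\subsection{Singular components in types $E_6$, $E_7$, $E_8$}\label{2.4}

For a set $I$ of nodes, put $e_I=\sum_{i\in I}e_{\alpha_i}$. Its image in $\fl_J$ is $e_{I\cap J}$. Write $D_4=\{2,3,4,5\}$ and $D_5=\{1,\ldots,5\}$, and similarly $E_6$, $E_7$.

\begin{lemma}\label{low}
The following orbits are obstructed:
\begin{itemize}
\item[\rm (a)] in $D_5$, all orbits in the closure of $(3,3,2,2)$ except $(3,1^7)$ and $0$;
\item[\rm (b)] in $E_6$, the orbits $A_1$, $2A_1$, $3A_1$, $A_2$, $A_2+A_1$, $2A_2$;
\item[\rm (c)] in $E_7$, the orbits $A_1$, $2A_1$, $(3A_1)''$;
\item[\rm (d)] in $E_8$, the orbits $A_1$, $2A_1$, $3A_1$, $A_2$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Theorem \ref{criterion}(ii) repeatedly.

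(a) The orbits $(2^2,1^6)$, $(2^4,1^2)$, $(3^2,1^4)$ contain $e_{\{4\}}$, $e_{\{1,4\}}$, $e_{\{1,3\}}$, which project to the minimal orbit of $D_4$. The orbit $(3,2^2,1^3)$ contains $e_{\{2,3,5\}}$, which is of type $(3,2,2,1)$ in $D_4$. For $e$ of type $(3,3,2,2)$, choose $w\in\C^{10}$ with $(w,e^2w)\neq0$ and put $V_1=\C e^2w$. The span of $w,ew,e^2w$ is nondegenerate, so $e$ has type $(3,2,2,1)$ on $V_1^\perp/V_1$.

(b) The first five orbits contain the five orbits of (a). The element $e_{\{1,3,5,6\}}$ of $2A_2$ projects to $e_{\{1,3,5\}}$, which is of type $(3,3,2,2)$ in $D_5$.

(c), (d) The element $e_{\{2,5,7\}}$ of $(3A_1)''$ projects to the orbit $2A_1$ of $E_6$. The other orbits contain orbits listed in (b).
\end{proof}

\begin{proposition}\label{En}
In types $E_6,E_7,E_8$, every nonzero $e\in\ov{\Or^\flat}$ is obstructed.
\end{proposition}

\begin{proof}
Suppose that $e\in\ov{\Or^\flat}$ is not obstructed. Some conjugate of $e$ lies in the parabolic subalgebra of type $D_4$ and projects to the closure of $(3,2,2,1)$. By Proposition \ref{basic}, the projection is $0$ or has type $(3,1^5)$ or $(2^4)$. The three nonzero orbits here are the Richardson orbits of the three subsets of type $A_3$ in $D_4$.

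All Levi subalgebras of type $A_3$ in $\g$ are conjugate, so $Ge$ meets $\fn_{\{1,3,4\}}$. The projection of this nilradical to $D_5$ lies in the closure of $(3,3,2,2)$. By Lemma \ref{low}(a), the projection of our conjugate is $0$ or lies in $(3,1^7)$, the Richardson orbit of $D_4\subset D_5$. Hence $Ge$ meets $\fn_{D_4}$.

The Richardson orbits of $D_4\subset E_6$, $E_6\subset E_7$ and $E_7\subset E_8$ are $2A_2$, $(3A_1)''$ and $A_2$. The nonzero orbits in their closures are those listed in Lemma \ref{low}(b), (c), (d). So $Ge$ meets successively $\fn_{E_6}$, $\fn_{E_7}$, $\fn_{E_8}$, as far as the rank allows. Thus $e=0$.
\end{proof}

\section{Nonsingularity from the reductive centralizer}

\subsection{A slice at a closed orbit}\label{3.1}

Let $R$ be the identity component of the centralizer of $(e,h,e^-)$ in $G$, and let $T$ be a maximal torus of $R$. The group $R$ acts on $M_J$ with moment map $(\fp,x)\mapsto\kappa(x,\cdot)|_{\operatorname{Lie}R}$. This map vanishes on $\Lambda_J$.

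Let $Y$ be a Lagrangian component of $\Lambda_J$. By Borel's fixed point theorem, it suffices to check the nonsingularity of $Y$ at points $y$ whose stabilizer is a parabolic subgroup $Q\supset T$ of $R$. Let $L\supset T$ be the Levi factor of $Q$, and let $U$ be the unipotent radical of the opposite parabolic subgroup.

The local structure theorem \cite{BLV}, applied to a projective embedding of $G/P_J$, gives an affine open neighborhood $U\times Z$ of $y$ in $M_J$, where $Z\ni y$ is stable under $L$. Let $M^\circ\subset Z$ be the zero locus of the moment map of $U$. It is a Hamiltonian reduction, hence a smooth affine symplectic $L$-variety. The variety $Y^\circ=Y\cap Z$ is irreducible and Lagrangian in $M^\circ$, and $Y\cong U\times Y^\circ$ near $y$.

Put $W=T_yM^\circ$. Write $y=(\fp,e)$, and let $\fl$ be a Levi factor of $\fp$ containing $\operatorname{Lie}T$. The normal space to $M_J$ in $T^*_J$ at $y$ is $\g/\fz(e^-)$. Hence, as $T$-modules,
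\begin{equation}\label{weights}
\fz(e)\cong W\oplus\fu\oplus\fu^*\oplus\fl,\qquad \fu=\operatorname{Lie}U.
\end{equation}

\begin{lemma}\label{indep}
If the weights of $W$, with multiplicity, are $\pm a_1,\ldots,\pm a_c$ with $a_1,\ldots,a_c$ linearly independent, then $Y$ is nonsingular at $y$.
\end{lemma}

\begin{proof}
Choose formal coordinates $u_i,v_i$ of weights $\pm a_i$ on $M^\circ$ at $y$. The moment map of $T$ is invariant, so it is a power series in the products $u_iv_i$. After rescaling, its leading term is $\sum a_iu_iv_i$. Its components therefore generate the ideal $(u_1v_1,\ldots,u_cv_c)$. So every formal branch of $Y^\circ$ at $y$ is a Lagrangian coordinate subspace.

Choose a one-parameter subgroup of $T$ contracting one such branch. The attracting set of $y$ in $M^\circ$ is a closed copy of $\C^c$, whose completion at $y$ is that branch. It is thus contained in the irreducible variety $Y^\circ$, and hence equal to it.
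\end{proof}

\subsection{Four orbits}\label{3.2}

\begin{proposition}\label{four}
All components of $\B_e$ are nonsingular for $e$ of type $D_4$ in $E_6$, and of type $\wt A_2$, $B_3$ or $C_3$ in $F_4$.
\end{proposition}

\begin{proof}
Denote irreducible modules by their dimensions. Under the subalgebras $A_2G_2\subset E_6$, $A_1G_2\subset F_4$ and $A_1C_3\subset F_4$, the complement of the subalgebra in $\g$ is $\mathbf8\otimes\mathbf7$, $\mathbf5\otimes\mathbf7$ and $\mathbf2\otimes\mathbf{14}'$ respectively. In each case $e$ is regular in one factor and $R$ is the other factor. This gives
$$
\begin{array}{c|cccc}
e&D_4&\wt A_2&B_3&C_3\\ \hline
R&A_2&G_2&A_1&A_1\\
\fz(e)&\mathbf8^2\oplus\mathbf1^2&\mathbf{14}\oplus\mathbf7\oplus\mathbf1&
\mathbf5\oplus\mathbf3\oplus\mathbf1^2&\mathbf3\oplus\mathbf2^2\oplus\mathbf1^3.
\end{array}
$$
Let $X$ be a component and $J=\tau(X)\neq\emptyset$, and take $Y$ and $y$ as above. The weight $0$ occurs in $\fz(e)$ exactly $\operatorname{rank}\g$ times, and in $\fl$ at least as often. By \eqref{weights}, it does not occur in $W$. Since $W$ is an $L$-module, no root of $L$ occurs in $W$ either.

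\emph{The orbits $D_4$ and $\wt A_2$.} By \eqref{weights}, the weights of $W$ are distinct and belong to a root system of type $A_2$. This system consists of the roots of $R$ in the first case, and of its short roots in the second. Lemma \ref{indep} applies unless all six occur. Suppose that they do.

For $D_4$ this forces $L=T$. Then $\dim\fl=18-6-6=6$, contradicting $J\neq\emptyset$.

For $\wt A_2$ it forces $Q\neq R$. Then $\dim\fu\geq5$ and $\dim\fl\leq22-6-10=6$, so $J=\{\alpha\}$. At a general point of $X$, the element $e$ then projects to a regular nilpotent element of $\fl_{\Delta\setminus\{\alpha\}}$, and this projection belongs to $\ov{Ge}$. But the regular elements of the maximal Levi subalgebras have $G$-orbits of dimensions $34$, $36$, $42$, $42$, whereas $\dim Ge=30$.

\emph{The orbits $B_3$ and $C_3$.} Here $d(e)=3$, so $\dim Y\leq2$. If $Q\neq R$, then $\dim W\leq2$ and Lemma \ref{indep} applies. If $Q=R$ and $W\neq0$, then $e$ is of type $C_3$, $R=SL_2$, and $W$ is a sum of copies of $\mathbf2$. So $R$ acts nontrivially on the affine variety $Y^\circ$, which must then be a surface with a dense orbit. This orbit is not closed, so its stabilizer contains no torus of positive dimension. It therefore contains a maximal unipotent subgroup. Consequently $\C[Y^\circ]$ is an $R$-stable subalgebra of $\C[\C^2]$. It contains a copy of $\mathbf2$, since the cotangent space at $y$ does. Thus $Y^\circ\cong\C^2$.
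\end{proof}

\section{On the components for $E_8(a_3)$ and $E_8(a_4)$}

\subsection{Outline}\label{4.1}

Until \ref{4.6}, $\g$ is of type $E_8$ and $e$ is of type $E_8(a_3)$ or $E_8(a_4)$, so that $d=d(e)$ is $3$ or $4$. We use two properties of these orbits.
\begin{itemize}
\item[(P1)] $e\notin\ov{\Or^\flat}$. Hence every nilpotent $x\in S$ satisfies $x\notin\ov{\Or^\flat}$, as well as $d(x)\leq4$.
\item[(P2)] The root system of $\g_0$ is $3A_1$ or $4A_1$.
\end{itemize}
By Lemma \ref{small}, only the components with $N_{\tau(X)}\leq d-2$ remain. So we must show that the Lagrangian components of $\Lambda_J$ are nonsingular when $J$ consists of orthogonal roots and
\begin{equation}\label{cases}
(d,|J|)=(3,1),\quad(4,2)\quad\text{or}\quad(4,1).
\end{equation}
Their dimension $n=d-|J|$ is $2$ in the first two cases and $3$ in the last.

\subsection{Invariant divisors and flops}\label{4.2}

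From now on, $J$ is a nonempty set of at most three pairwise orthogonal simple roots, and $(\alpha,\alpha)=2$ for every root $\alpha$.

A \emph{$G$-divisor} is a $G$-stable prime divisor $D\subset T^*_J$. It is defined by an irreducible $P_J$-semi-invariant polynomial $\varphi$ on $\fn_J$. Its \emph{weight} is the character $\gamma$ such that $\varphi(px)=\gamma(p)\varphi(x)$. This is a nonempty sum of positive roots, and it is orthogonal to $J$. Since $P_J$ has a dense orbit in $\fn_J$, a semi-invariant is determined up to a scalar by its weight, and the weights of the $G$-divisors are linearly independent. Let $\K_J$ be the pullback of the canonical bundle of $G/P_J$. Its weight is the sum of the roots of $\fn_J$.

Let $\beta\in\Delta\setminus J$ and $I=J\cup\{\beta\}$, and let $m(\beta)$ be the number of neighbors of $\beta$ in $J$. A \emph{$\beta$-line} is a curve $f=\ell\times\{x\}\subset T^*_J$, where $\ell$ is a translate of the Schubert curve of type $\beta$. One has
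\begin{equation}\label{degrees}
D\cdot f=-(\gamma,\beta),\qquad \K_J\cdot f=-2-m(\beta).
\end{equation}

Suppose first that $m(\beta)$ is $0$, $2$ or $3$. For $x\in\fn_J$, consider the part of its projection to $\fl_I$ that has degree one in $\beta$. It is respectively a scalar, a $2\times2$ matrix or a $2\times2\times2$ tensor. Let $H_\beta$ be the $G$-divisor defined by this scalar, by the determinant, or by the hyperdeterminant. On $H_\beta$, the projection of $x$ to $\fl_I$ lies in the boundary of the Richardson orbit, which has codimension at least two. So $H_\beta$ is covered by curves contracted by $T^*_J\to G/P_I\times\g$. A $G$-divisor with $(\gamma,\beta)>0$ has negative degree on these curves, and therefore equals $H_\beta$.

\begin{lemma}\label{H}
If $m(\beta)=3$, then $H_\beta\cap M_J=\emptyset$. If $m(\beta)\in\{0,2\}$, there is a $\PP^1$-bundle $\rho:H_\beta\cap M_J\to F$ whose fibers are $\beta$-lines. Its base is smooth, projective and generically finite over its image in $S$, and carries a symplectic form $\omega_F$ with $\rho^*\omega_F=\omega$.
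\end{lemma}

\begin{proof}
If $m(\beta)=3$, the boundary in question is the closure of $(3,2,2,1)$ in $D_4$, so (P1) applies. If $m(\beta)=0$, then $H_\beta$ is a $\PP^1$-bundle over $T^*_I$, and $F=M_I$. If $m(\beta)=2$, the matrix does not vanish on $M_J$, since $d(x)\geq6$ for $x\in\fn_I$. Where the matrix is nonzero, $H_\beta$ is a $\PP^1$-bundle over $G\times^{P_I}(\Or_{\min}+\fn_I)$, with $\Or_{\min}$ the minimal orbit of $\mathfrak{sl}_4$. Both bases are generically finite over their images in $\g$. Finally, the restriction of $\omega$ to a smooth hypersurface has corank one, and every $2$-form on a $\PP^1$-bundle descends to the base.
\end{proof}

Suppose now that $m(\beta)=1$. Let $\alpha\in J$ be the neighbor of $\beta$ and put $J'=I\setminus\{\alpha\}$. Locally over $G/P_I$, the varieties $T^*_J$ and $T^*_{J'}$ are the products of one smooth variety with $T^*\PP^2$ and with $T^*(\PP^2)^\vee$. They are thus related by a Mukai flop, which we call the \emph{flop at $\beta$}. Its center $E=G\times^{P_J}\fn_I$ is a $\PP^2$-bundle over $T^*_I$. The common blow-up is $G\times^{P_{J\cap J'}}(\fn_J\cap\fn_{J'})$, and its exceptional divisor $\widehat E$ is defined by the coordinate of weight $\alpha+\beta$.

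Let $D'$ be the strict transform of $D$, with weight $\gamma'$. On the common blow-up,
\begin{equation}\label{flop}
\begin{gathered}
D'=D-(\gamma,\beta)\widehat E,\qquad \gamma'=\gamma-(\gamma,\beta)(\alpha+\beta)=s_\alpha s_\beta\gamma,\\
\K_{J'}\equiv\K_J+\widehat E\pmod 2.
\end{gathered}
\end{equation}
Indeed, $D'-D$ is a multiple of $\widehat E$, and the multiple is determined by $(\gamma',\beta)=0$. The weights of $\K_{J'}$ and $\K_J$ differ by $\alpha-\beta=(\alpha+\beta)-2\beta$.

For $J=\{\alpha,\alpha'\}$, define the \emph{path weight} as $\alpha+\alpha'$ plus twice the sum of the nodes lying strictly between them in the Dynkin diagram.

\begin{lemma}\label{chain}
Every $G$-divisor is obtained from some $H_\delta$ by a sequence of flops, each at a node $\beta$ with $(\gamma,\beta)<0$, where $\gamma$ is the current weight. If $|J|\leq2$, each of these weights is a root or the path weight, and $(\gamma,\beta)=-1$ at each flop.
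\end{lemma}

\begin{proof}
Choose $\beta\in\Delta$ with $(\gamma,\beta)>0$. If $m(\beta)\neq1$, then $D=H_\beta$. Otherwise the flop at $\beta$ lowers the height of $\gamma$. Its inverse is the flop at $\alpha$, and $(\gamma',\alpha)<0$. The first claim follows by induction.

If $|J|\leq2$, the weight of $H_\delta$ is $\delta$ or the path weight. By \eqref{flop}, flops take roots to roots, and a positive root has product at least $-1$ with $\beta$. Suppose that $\gamma$ is the path weight, $m(\beta)=1$ and $(\gamma,\beta)<0$. Then $\beta$ prolongs the path, $(\gamma,\beta)=-1$, and $\gamma'$ is the path weight of $J'$.
\end{proof}

\begin{lemma}\label{cover}
If $|J|\leq2$, every component $Y$ of $\Lambda_J$ of positive dimension lies in a $G$-divisor.
\end{lemma}

\begin{proof}
The orbit $\Or_J$ is $E_8(a_1)$ or $E_8(a_2)$, so it is distinguished. Hence the dense orbit $\Omega\subset T^*_J$ has a stabilizer with finite character group, and $\operatorname{Pic}\Omega$ is finite. Choose a very ample line bundle on $G/P_J$ whose pullback to $\Omega$ has a nowhere vanishing section $s_0$. The zeros and poles of $s_0$ on $T^*_J$ are $G$-divisors.

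The complement of $\Omega$ in the Stein factorization of $T^*_J\to\ov{\Or_J}$ has codimension at least two. So for each global section $s$ of the bundle, $s/s_0$ extends to a regular function on $T^*_J$. This function is constant on $Y$. If $Y$ lay in no $G$-divisor, the projective embedding of $G/P_J$ would be constant on $Y$, which is absurd.
\end{proof}

\begin{lemma}\label{even}
If $d=4$ and $|J|=3$, then $\K_J$ has even degree on every complete curve $C$ of the surface $M_J$.
\end{lemma}

\begin{proof}
We may assume $C$ irreducible. It lies over $e$, so $\ov{G\cdot C}$ is a $G$-divisor. For any flop we have $N_I=5>d$, so its center misses $M_J$. By \eqref{flop}, the resulting isomorphism $M_J\cong M_{J'}$ preserves the parity in question. By Lemma \ref{chain} we may thus assume $C\subset H_\beta$. By Lemma \ref{H}, $C$ is then a $\beta$-line with $m(\beta)$ even. Now use \eqref{degrees}.
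\end{proof}

\subsection{The structure of a $G$-divisor}\label{4.3}

Assume \eqref{cases}. From now on, $D$, $H_\beta$ and $E$ also denote the intersections of these varieties with $M_J$, which may be disconnected. For a $G$-divisor $D$, fix a sequence of flops as in Lemma \ref{chain}. Let $F$ be the base of the initial $\PP^1$-bundle $H_\delta$, so that $\dim F=2n-2$.

If $n=3$, then $F=M_{J_0}$ with $|J_0|=2$. In this case a \emph{ruled divisor} of $F$ means a connected component of some $H_\beta\subset M_{J_0}$. If $n=2$, a ruled divisor means a $(-2)$-curve of $F$, viewed as a $\PP^1$-bundle over a point.

The form $\omega$ turns $d\varphi$ into a section $\xi$ of $TM_J\otimes\OO(D)$ along $D$. Its zero scheme is the singular scheme of $D$. Elsewhere it spans the kernel of $\omega|_D$.

\begin{proposition}\label{structure}
There is a smooth variety $\wt D$ with projective morphisms $\sigma:\wt D\to D$ and $\pi:\wt D\to F$ over $S$, such that $\sigma^*\omega=\pi^*\omega_F$ and the following hold.
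\begin{itemize}
\item[\rm (a)] $\wt D$ is obtained from the $\PP^1$-bundle over $F$ by successive blow-ups. Each center $Z$ is a smooth connected $\PP^1$-bundle of codimension two, contained in the locus where the map to $F$ is smooth. It is \'etale over a ruled divisor $\Gamma_Z\subset F$, and its fibers map isomorphically onto fibers of $\Gamma_Z$.
\item[\rm (b)] The critical locus of $\pi$ is the disjoint union of one copy $\widehat Z$ of each center. The map $\sigma$ contracts the fibers of the bundles $\widehat Z$ and is an isomorphism elsewhere. Near such a fiber, it is analytically the product of $\C^{2n-4}$ with a small resolution of a threefold node.
\item[\rm (c)] If $n=3$ and there is at least one center, the two nodes of $J_0$ have a common neighbor.
\end{itemize}
\end{proposition}

\begin{proof}
We argue by induction on the number of flops. Assume the result for $D$, and consider the next flop, at $\beta$. Its center $E$ is a union of planes, and $\OO(D)$ has degree one on them.

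\smallskip
\emph{Step 1: if $n=2$, no plane $\Pi$ of $E$ lies in $D$.}
Suppose that $\Pi\subset D$. Since $\Pi$ is Lagrangian, $\xi$ restricts to a section of $T_\Pi(1)$. By (b), $D$ has only nodes, so the zero scheme of this section is finite and reduced. It consists of $c_2(T_\Pi(1))=7$ points. At most three of them are collinear, since $T_\Pi(1)$ restricts to $\OO(3)\oplus\OO(2)$ on a line.

Let $\C^*$ act on $M_J$ by $t\cdot(\fp,x)=(t^{-h}\fp,\ t^2\,t^{-h}x)$. This action preserves $D$, and it preserves $\Pi$ because $M_I$ is finite. It fixes the seven points. The fixed locus of a nontrivial action on a plane lies in the union of a line and a point. So $h$ acts trivially on $\Pi$. Then $h$ centralizes a Levi factor of type $A_2$, which contradicts (P2).

\smallskip
\emph{Step 2: the same holds if $n=3$.}
Let the sequence start from $H_\delta\subset T^*_{\{\beta_0\}}$, so that $J_0=\{\beta_0,\delta\}$. Let the flops be at $\beta_1,\beta_2,\ldots$, and put $I_i=\{\delta,\beta_0,\ldots,\beta_i\}$. The node $\beta_1$ is adjacent to both $\beta_0$ and $\delta$, which gives (c). By \eqref{flop} and induction, for $i\geq1$ the weight after $i$ flops is the highest root of $I_i$, and hence $\beta_{i+1}\notin I_i$. Thus, for $i\geq0$, the set $I_i$ has type $D_{i+2}$, with $\beta_i=\varepsilon_1-\varepsilon_2$, and the weight is $\varepsilon_1+\varepsilon_2$.

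Suppose that $D$ is reached after $i$ flops. For $x\in\fn_{\{\beta_i\}}$, its image $\bar x\in\mathfrak{so}_{2i+4}$ kills the standard isotropic plane $V_2$. The Pfaffian of the skew form $(\bar x\,\cdot,\cdot)$ on $\C^{2i+4}/V_2$ is a semi-invariant of weight $\varepsilon_1+\varepsilon_2$. It is nonzero, because a general $\bar x$ has two Jordan blocks. So it defines $D$.

Now let $\Pi$ be a plane of $E$, lying over $x\in S$, and let $\bar x\in\mathfrak{so}(V)$ be the image of $x$ in the Levi quotient of type $I_{i+1}$. Here $\dim V=2i+6$, the map $\bar x$ kills an isotropic space $V_3$, and $\Pi=\PP(V_3)$. A point $V_1\in\Pi$ lies in $D$ exactly when the skew form is degenerate on $V_1^\perp/V_3$.

Suppose that $\Pi\subset D$. The dimension of $\ker\bar x$ is even. If it equals $4$, then $\ker\bar x\subset V_3^\perp$, since otherwise $V_1^\perp/V_3\cong V/\ker\bar x$ for some $V_1$. The quadratic form then has rank at most one on $\ker\bar x$, so $\bar x$ has at most one block of size one. Thus $\bar x$ has either at least six blocks, or four blocks with at most one of size one. For $i=0$ this means $\bar x=0$, so $d(x)\geq6$. For $i\geq1$, the Jordan type of $\bar x$ is dominated by $(2i+1,2,2,1)$, which is induced from $(3,2,2,1)$. Then $x\in\ov{\Or^\flat}$. Both conclusions contradict (P1).

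\smallskip
\emph{Step 3: the local form of the flop.}
Near a plane, $M_J$ is analytically isomorphic to a neighborhood of $\PP^2\times\{0\}$ in
$$\{(u,v)\in\C^3\times\C^3:\ u\cdot v=0,\ u\neq0\}/\C^*\ \times\ \C^{2n-4}.$$
The flop replaces $u\neq0$ by $v\neq0$. The equation of $D$ is $\sum\varphi_iu_i$, where the $\varphi_i$ are $\C^*$-invariant functions. By Steps 1 and 2, they do not all vanish on the plane. After a linear change of $u$ with invariant coefficients, and the dual change of $v$, we may assume $D=\{u_3=0\}$.

So $D$ is smooth along $Z=D\cap E$, and $Z$ is a $\PP^1$-bundle over $M_I$. The strict transform $D'=\{u_3=0\}$ is smooth where $(v_1,v_2)\neq0$. In the chart $v_3=1$ it has the equation $u_1v_1+u_2v_2=0$. The blow-up of $D$ along $Z$ maps to $D'$ as the small resolution obtained by blowing up $u_1=u_2=0$. Let $\wt D'$ be the blow-up of $\wt D$ along $Z$, performed one connected component at a time. The identity between the forms persists, since the flop preserves $\omega$.

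The tangent spaces of the planes form $(TE)^\perp$, and $d\varphi$ does not vanish on them. So $\xi$ is nowhere tangent to $Z$, and $Z\to F$ is unramified. There are therefore local coordinates $(s,z,w)$ in which the map to $F$ forgets $z$, and $Z=\{s=z=0\}$. The blow-up creates one critical locus $\widehat Z\cong Z$, along which
\begin{equation}\label{local}
\pi(t,z,w)=(tz,w),\qquad \widehat Z=\{t=z=0\}.
\end{equation}
Over the smooth locus of $D'$ the map $\pi$ is smooth, because $\omega$ has corank one there. So $\widehat Z$ is contained in the new exceptional locus of $\sigma$. Both are sections over $Z$, so they coincide. This proves (b).

\smallskip
\emph{Step 4: the image of a center.}
For $n=2$, each component of $Z$ is a line, and it embeds onto a $(-2)$-curve.

Let $n=3$, and let $k=i+1$ be the number of the present flop. All our maps commute with the projections to $G/P_{I_k}\times\g$. So the image of $Z$ is a divisor of $M_{J_0}$ covered by curves that this projection contracts. The locus of such curves in $T^*_{J_0}$ is $G$-stable, and it is defined by a condition on the image of $x$ in $\fl_{I_k}$. Hence each component of the image lies in a $G$-divisor whose weight is supported on $I_k$. Such weights lie in a space of dimension $k$, which is spanned by the weights of $H_{\beta_1},\ldots,H_{\beta_k}$. By linear independence, there are no other such $G$-divisors.

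Thus each component of $Z$ is \'etale over a ruled divisor. On both varieties the fibers are the leaves of the kernel of the $2$-form. So fibers map onto fibers, and they do so isomorphically.
\end{proof}

\begin{corollary}\label{parity}
If $d=4$ and $|J|=2$, then $\K_J+D$ has even degree on every complete curve in $D$.
\end{corollary}

\begin{proof}
By \eqref{flop}, $\sigma^*(\K_J+D)$ agrees modulo $2$ with the pullback of the corresponding class on the initial $\PP^1$-bundle. So we may assume $D=H_\delta$. If $m(\delta)=0$, then $\K_J+D\equiv\rho^*\K_{J\cup\{\delta\}}$, and Lemma \ref{even} applies. If $m(\delta)=2$, the weight of $\K_J+D$ is $2\delta$ plus the sum of all positive roots, which is divisible by $2$ in the weight lattice. The kernel and image of the rank one matrix lift the map $D\to G/P_J$ to $\B$. Hence the bundle is a square on $D$.
\end{proof}

\subsection{Nonsingularity of the Lagrangian surfaces}\label{4.4}

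Let $Y\subset D$ be a Lagrangian component of $\Lambda_J$. The singular locus of $D$ has dimension at most $2n-4<n$, so $Y$ has a strict transform $\wt Y\subset\wt D$. The fibers of $\pi$ are curves, and the fiber of $F$ over $e$ has dimension at most $n-1$. So $Y_F=\pi(\wt Y)$ is a Lagrangian component of that fiber, and $\wt Y$ is a component of $\pi^{-1}(Y_F)$.

\begin{lemma}\label{lift}
Suppose that $Y_F$ is nonsingular. Suppose also that, for each center $Z$, either $Y_F\subset\Gamma_Z$, or $Y_F$ meets every fiber of $\Gamma_Z$ in a scheme of length at most one. Then $\wt Y$ and $Y$ are nonsingular.
\end{lemma}

\begin{proof}
We first follow the preimage of $Y_F$ through the blow-ups, and show that its irreducible components remain nonsingular. Near the next center $Z$, this preimage is smooth. Write $\Gamma=\Gamma_Z$.

If $Y_F\not\subset\Gamma$, the tangent line $(T\Gamma)^\perp$ of a fiber is never contained in $TY_F=(TY_F)^\perp$. So $Y_F$ is transversal to $\Gamma$, and its preimage is blown up along a smooth center. If $Y_F\subset\Gamma$, then $Z$ cuts the preimage along a smooth divisor. The new preimage consists of a copy of the old one and of a $\PP^1$-bundle over that divisor. Hence $\wt Y$ is nonsingular.

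It remains to examine $\sigma|_{\wt Y}$ near a fiber $\nu$ of some $\widehat Z$. The reduced curve $\nu$ is a scheme-theoretic fiber of $\sigma$. If $Y_F\not\subset\Gamma$, then $\wt Y\cap\nu$ has length at most one, so $\sigma|_{\wt Y}$ is an embedding there.

Let $Y_F\subset\Gamma$, so that $Y_F$ is a union of fibers of $\Gamma$, and suppose that $\wt Y$ meets $\nu$. By \eqref{local}, near $\nu$ the variety $\pi^{-1}(Y_F)$ has two smooth branches, crossing along the $\PP^1$-bundle $\widehat Z\cap\pi^{-1}(Y_F)$. The variety $\wt Y$ is one of them. The normal bundles of this $\PP^1$-bundle in the two branches are complementary summands of the normal bundle of $\widehat Z$, which is $\OO(-1)^2$ on $\nu$. So each has degree $-1$.

By \cite{FN}, a $\PP^1$-bundle divisor with this normal degree can be blown down to a complex manifold $Y'$. Locally, $\sigma$ induces an injective map $j:Y'\to M_J$ with image $Y$. At the image of $\nu$, the cotangent space of $Y'$ is the $n$-dimensional space of sections of the conormal bundle $\OO(1)\oplus\OO^{n-2}$ of $\nu$ in $\wt Y$. The image of $j^*$ generates this bundle, because $\nu$ is a reduced fiber. A nontrivial bundle of rank $n-1$ cannot be generated by $n-1$ sections. So $j^*$ is onto, and $j$ is an embedding.
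\end{proof}

\begin{proposition}\label{surfaces}
If $n=2$, every Lagrangian component of $\Lambda_J$ is nonsingular.
\end{proposition}

\begin{proof}
By Lemma \ref{cover}, it lies in a $G$-divisor. Both $Y_F$ and the $\Gamma_Z$ are $(-2)$-curves of $F$, so Lemma \ref{lift} applies.
\end{proof}

\subsection{Nonsingularity of the Lagrangian threefolds}\label{4.5}

\begin{lemma}\label{lines}
Let $d=4$, and let $J$ consist of two nodes with a common neighbor $\beta$. Let $H\subset M_J$ be one of the bundles $H_\delta$, and let $Y_0\not\subset H$ be a Lagrangian component of $\Lambda_J$. Then $Y_0$ meets every fiber $f$ of $H$ in a scheme of length at most one.
\end{lemma}

\begin{proof}
Choose a $G$-divisor $D\supset Y_0$. It differs from $H$, so $D\cdot f\geq0$. By Lemma \ref{chain}, either its weight is a root and $D\cdot f\leq1$, or $D=H_\beta$ and $D\cdot f\in\{0,2\}$.

\smallskip
\emph{Case $D\cdot f=1$.} Since $\K_J\cdot f$ is even, Corollary \ref{parity} gives $f\not\subset D$. So $D\cap f$ has length one.

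\smallskip
\emph{Case $D\cdot f=2$.} Here $D=H_\beta$, and $\delta$ is the third neighbor of $\beta$. On a fiber of $H\to M_{J\cup\{\delta\}}$, the equation of $D$ is the determinant of a pencil of $2\times2$ matrices. Its discriminant is the hyperdeterminant, which does not vanish by Lemma \ref{H}. So $\Sigma=D\cap H$ is \'etale over $M_{J\cup\{\delta\}}$, and $\omega|_\Sigma$ is nondegenerate. Hence $\Sigma$ is also \'etale over the base of the $\PP^1$-bundle $D$. Since $H$ has degree one on $\beta$-lines, $\Sigma$ is a section of this bundle.

Now $Y_0$ is the part of $D$ over a $(-2)$-curve, so $Y_0\cap H\cong\PP^1$. The map from this curve to $M_{J\cup\{\delta\}}$ is unramified. It is therefore an embedding, which is the claim.

\smallskip
\emph{Case $D\cdot f=0$.} We may assume $f\subset D$. We have $D|_H=\rho^*\Theta$ for an effective divisor $\Theta$ on the base of $H$. In $T^*_J$, the part of $H$ over $E_8(a_3)$ is a $\PP^1$-bundle over a single $G$-orbit, so $D$ misses it. Thus $\Theta$ lies over $e$ and is supported on $(-2)$-curves. Their preimages in $H$ are Lagrangian components of $\Lambda_J$. They lie in $D$ and differ from $Y_0$.

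We use Proposition \ref{structure} for $D$. For a component $Y_i\subset D$, write $C_i=\pi(\wt Y_i)$. Note that:
\begin{itemize}
\item[$(*)$] Two distinct components of $\pi^{-1}(C_i)$ cannot meet at a smooth point of $\pi^{-1}(C_i)$. By \eqref{local}, all its points are smooth except those on the $\sigma$-exceptional curves $\nu$ with $\pi(\nu)=C_i$.
\end{itemize}

Suppose first that $\Theta$ is smooth at $\rho(f)$. Let $Y_1$ be the component of $D\cap H$ containing $f$. Along $f$, the divisor $D$ is smooth and transversal to $H$. So $\xi$ is nowhere tangent to $f$, and $\pi$ maps $f$ isomorphically onto $C_1$. If $C_0\neq C_1$, then $Y_0\cap f$ embeds in $C_0\cap C_1$. If $C_0=C_1$, then $Y_0\cap f$ is empty by $(*)$.

Suppose now that $\Theta$ is singular at $\rho(f)$. Then $\xi$ is tangent to $f$, so it gives a section of $T_f\cong\OO(2)$ with finite reduced zero scheme. Thus $f$ contains exactly two nodes $z_1,z_2$ of $D$, and $\pi$ contracts its strict transform $\wt f$ to a point $b$. Since $D$ has finitely many nodes, $\Theta$ is reduced. So $f$ is a common fiber of two ruled components $Y_1,Y_2$ of $D\cap H$. By $(*)$, the curves $C_1$ and $C_2$ are distinct, and they are the only $(-2)$-curves through $b$.

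The curve $\nu_j=\sigma^{-1}(z_j)$ meets $\wt f$, so $\pi(\nu_j)$ is $C_1$ or $C_2$. Let $r$ be the number of indices $j$ with $\pi(\nu_j)=C_2$. By \eqref{local}, the fiber of $\wt Y_1\to C_1$ over $b$ is reduced and has exactly $r$ nodes on $\wt f$. So $\wt f^{\,2}=-r$ on $\wt Y_1$. The other $2-r$ curves $\nu_j$ are $(-1)$-curves of $\wt Y_1$, which $\sigma$ blows down. Since $f^2=0$ on $Y_1$, we get $-r+(2-r)=0$. Hence $r=1$, and we may assume $\pi(\nu_j)=C_j$.

If $Y_0$ met $f$ outside the nodes, then $C_0$ would be $C_1$ or $C_2$, contradicting $(*)$. Suppose that $Y_0$ contains both nodes. Then $C_0$ meets both $C_1$ and $C_2$, so it equals one of them, say $C_1$. Both $\wt Y_0$ and $\wt Y_1$ then pass through the point of $\nu_2$ over $b$, which again contradicts $(*)$. So $Y_0\cap f$ is supported at one node at most, say $z_1$.

It remains to see that $Y_0$ is not tangent to $f$ there. The projectivized tangent cone of $D$ at $z_1$ is the quadric $\nu_1\times\PP^1$. The tangent plane of each Lagrangian component in $D$ through $z_1$ gives a line on it. The two branches of $\pi^{-1}(C_1)$ give two distinct lines of one ruling. A component meeting $\nu_1$ transversally at $p$ gives the line $\{p\}\times\PP^1$, and there is at most one such component for each $p$. So $Y_0,Y_1,Y_2$ give three distinct lines. The point of the quadric defined by $f$ lies on the last two, and hence not on the first.
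\end{proof}

\begin{proposition}\label{threefolds}
If $n=3$, every Lagrangian component $Y$ of $\Lambda_J$ is nonsingular.
\end{proposition}

\begin{proof}
Choose a $G$-divisor containing $Y$. Then $Y_F$ is a Lagrangian component of $\Lambda_{J_0}$, and it is nonsingular by Proposition \ref{surfaces}. By Proposition \ref{structure}(c) and Lemma \ref{lines}, it satisfies the remaining hypothesis of Lemma \ref{lift}.
\end{proof}

\subsection{End of the proof of the main theorem}\label{4.6}

Theorem \ref{criterion} and Propositions \ref{basic}, \ref{F4} and \ref{En} show that (i) implies (ii). We now show that (iii) implies (i).

For $e=0$ we have $\B_e=\B$. The first three orbits in each row of the table have $d\leq2$, so Lemma \ref{small} applies. Proposition \ref{four} covers $B_3$, $C_3$, $\wt A_2$ in $F_4$ and $D_4$ in $E_6$. Lemma \ref{small} and Propositions \ref{surfaces} and \ref{threefolds} cover $E_8(a_3)$ and $E_8(a_4)$.

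Five orbits remain. The orbit $E_6(a_3)$ of $E_6$ and the orbits $E_7(a_3)$, $E_6$ of $E_7$ induce to $E_8(a_3)$. The orbit $D_5(a_1)$ of $E_6$ and the orbit $E_6(a_1)$ of $E_7$ induce to $E_8(a_4)$. Let $\bar e\in\fl$ belong to one of these five orbits, and choose $e\in\bar e+\fn$ in the induced orbit. The Borel subalgebras of $\fl\oplus\fn$ containing $e$ form a copy of the Springer fiber of $\bar e$ inside $\B_e$, of the same dimension (cf.\ \cite{ST}). Its components are therefore components of $\B_e$, and so they are nonsingular. \qed

\section*{Index of the notation}

\begin{itemize}
\item[\ref{1.1}\ ] $G$, $\g$, $\kappa$, $\B$, $\B_e$, $d(e)$, $\fz(e)$, $\Delta$, $e_\alpha$
\item[\ref{1.2}\ ] $\Or^\flat$
\item[\ref{1.3}\ ] $P_J$, $\fl_J$, $\fn_J$, $N_J$, $T^*_J$, $\Or_J$, $h$, $\g_i$, $S$, $M_J$, $\Lambda_J$, $\omega$, $\tau(X)$
\item[\ref{3.1}\ ] $R$, $T$, $L$, $U$, $M^\circ$, $Y^\circ$, $W$
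\item[\ref{4.1}\ ] $d$, $n$
\item[\ref{4.2}\ ] $D$, $\varphi$, $\gamma$, $\K_J$, $m(\beta)$, $H_\beta$, $\rho$, $E$, $\widehat E$
\item[\ref{4.3}\ ] $F$, $J_0$, $\xi$, $\wt D$, $\sigma$, $\pi$, $\Gamma_Z$, $\widehat Z$
\item[\ref{4.4}\ ] $\wt Y$, $Y_F$
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AW} M. Andreatta, J. A. Wi\'sniewski, \emph{4-dimensional symplectic contractions}, arXiv:1101.4884.

\bibitem{BLV} M. Brion, D. Luna, Th. Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986), 617--632.

\bibitem{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{CM} D. H. Collingwood, W. M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{DG} I. Dolgachev, N. Goldstein, \emph{On the Springer resolution of the minimal unipotent conjugacy class}, J. Pure Appl. Algebra 32 (1984), 33--47.

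\bibitem{FM} L. Fresse, A. Melnikov, \emph{On the singularity of the irreducible components of a Springer fiber in $\mathfrak{sl}_n$}, Selecta Math. 16 (2010), 393--418; arXiv:0905.1617.

\bibitem{FN} A. Fujiki, S. Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. Res. Inst. Math. Sci. 7 (1971/72), 637--644.

\bibitem{Fu} F. Y. C. Fung, \emph{On the topology of components of some Springer fibers and their relation to Kazhdan--Lusztig theory}, Adv. Math. 178 (2003), 244--276.

\bibitem{GE} W. A. de Graaf, A. Elashvili, \emph{Induced nilpotent orbits of the simple Lie algebras of exceptional type}, Georgian Math. J. 16 (2009); arXiv:0905.2743.

\bibitem{ILW} M. S. Im, C.-J. Lai, A. Wilbert, \emph{Irreducible components of two-row Springer fibers for all classical types}, arXiv:2011.13138.

\bibitem{K} D. Kim, \emph{Springer fibers for the minimal and the minimal special nilpotent orbits}, arXiv:1705.03963.

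\bibitem{Lo} P. Lorist, \emph{The geometry of $\B_x$}, Indag. Math. 48 (1986).

\bibitem{Na} Y. Namikawa, \emph{Birational geometry of symplectic resolutions of nilpotent orbits}, Adv. Stud. Pure Math. 45 (2006), 75--116.

\bibitem{PS} N. Perrin, E. Smirnov, \emph{Springer fiber components in the two columns case for types $A$ and $D$ are normal}, arXiv:0907.0607.

\bibitem{ST} N. Saunders, L. Topley, \emph{Parabolic induction for Springer fibres}, Proc. Amer. Math. Soc. 151 (2023).

\bibitem{Sl} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem{Sp} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem{St} R. Steinberg, \emph{Conjugacy classes in algebraic groups}, Lecture Notes in Math. 366, Springer, 1974.

\bibitem{V} J. A. Vargas, \emph{Fixed points under the action of unipotent elements of $SL_n$ in the flag variety}, Bol. Soc. Mat. Mexicana 24 (1979), 1--14.

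\bibitem{W} J. Wierzba, \emph{Contractions of symplectic varieties}, arXiv:math/9910130.

\end{thebibliography}

\end{document}
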